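\documentclass[]{scrartcl}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Degeneracy and Thresholds in Semi-Random Hypergraph Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In each round of the semi-random hypergraph process, a player is shown a random set of $r$ out of $n$ vertices and completes it to an edge of size $s$. For $r=1$, the number of rounds needed to build a fixed hypergraph $H$ is determined by the degeneracy of $H$. Behague, Pra\l{}at and Ruci\'nski asked for this threshold when $r\ge2$, and found it for some special families.

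We prove three general results, valid for all $r<s$. First, we introduce a parameter $b_r(H)$ which interpolates between degeneracy and maximum density. The threshold is at most $n^{r-1/b_r(H)}$, and if the codegrees of $H$ are small compared with its degrees, then this is optimal up to deleting a small fraction of the edges. As a consequence we find the exponent asymptotically for almost all hypergraphs and for the blow-ups of every hypergraph. Second, we give an exact formula for the threshold of every hypergraph which can be built in $n^{1-\Omega(1)}$ rounds. Third, for every $H$ of degeneracy $d$ the threshold lies between $n^{r-C/d}$ and $n^{r-1/d}$, where $C=2r\ln(1+s/r)$. For $r\ge2$ this value of $C$ is best possible up to an absolute constant factor.
\end{abstract}

\section{Introduction}\label{sec:intro}

The \textbf{semi-random graph process} was proposed by Michaeli and first analysed by Ben-Eliezer, Hefetz, Kronenberg, Parczyk, Shikhelman and Stojakovi\'c~\cite{BHKPSS}. We study its extension to hypergraphs, due to Behague, Marbach, Pra\l{}at and Ruci\'nski~\cite{BMPR}.

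Let $1\le r<s$ be fixed integers. An \textbf{$s$-graph} is an $s$-uniform hypergraph. The process $(G_t^{(r,s)})_t$ begins with the vertex set $[n]$ and no edges. In round $j$, an $r$-element set $U_j\subseteq[n]$ is drawn uniformly at random, independently of the past. Having seen it, the player picks a set $V_j$ of $s-r$ other vertices, and $U_j\cup V_j$ becomes an edge. Repeated edges are permitted. A \textbf{strategy} specifies $V_j$ as a function of $U_1,\dots,U_j$.

The player's goal in this paper is to create a copy of a fixed $s$-graph $H$ with at least one edge. An event holds \emph{asymptotically almost surely} (\emph{a.a.s.}) if its probability tends to $1$ as $n\to\infty$, and $a_n\gg b_n$ means $b_n=o(a_n)$. Bounds on the \textbf{threshold} $\tau^{(r)}(H)$ have the following meaning:
\begin{itemize}
\item[(a)] $\tau^{(r)}(H)\le f(n)$ if, whenever $t\gg f(n)$, some strategy a.a.s.\ creates a copy of $H$ within $t$ rounds;
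\item[(b)] $\tau^{(r)}(H)\ge f(n)$ if, whenever $t=o(f(n))$, every strategy a.a.s.\ fails to do so.
\end{itemize}
If both hold, we write $\tau^{(r)}(H)=f(n)$. It does not matter whether the strategy in (a) knows $t$, since one can play optimal strategies for $1,2,4,\dots$ rounds one after another. For spanning structures see~\cite{BGHK,FGMPS,MPS}, and for a recent variant with restricted choice see~\cite{AK}.

We write $v_H$ and $e_H$ for the numbers of vertices and edges of $H$, and $\Delta_2(H)$ for its maximum \textbf{codegree}, the largest number of edges containing two given vertices. The \textbf{degeneracy} $d(H)$ is the largest minimum degree of a sub-hypergraph of $H$. The following theorem, conjectured for graphs in~\cite{BHKPSS}, settles the case $r=1$.

\begin{theorem}[Behague, Marbach, Pra\l{}at, Ruci\'nski~\cite{BMPR}]\label{thm:r1}
For every $s$-graph $H$ we have $\tau^{(1)}(H)=n^{1-1/d(H)}$.
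\end{theorem}

The case $r\ge2$ was taken up by Behague, Pra\l{}at and Ruci\'nski~\cite{BPR}. Their general lower bound counts vertices and edges. Put
$$\mu^{(r)}(H)=\max_{H'\subseteq H,\ v_{H'}\ge s}\frac{e_{H'}}{v_{H'}-s+r}.$$

\begin{theorem}[Behague, Pra\l{}at, Ruci\'nski~\cite{BPR}]\label{thm:count}
For every $s$-graph $H$ we have $\tau^{(r)}(H)\ge n^{r-1/\mu^{(r)}(H)}$.
\end{theorem}

They showed that this bound is attained by certain stars with a few additional edges, including some small cliques. They also gave upper bounds for all cliques and found the thresholds of some paths and cycles. They asked for which $H$ Theorem~\ref{thm:count} is sharp~\cite[Problem~1]{BPR} and, as their most general question, what $\tau^{(r)}(H)$ is for an arbitrary $H$~\cite[Problem~2]{BPR}.

\section{New results}\label{sec:results}

We extend Theorem~\ref{thm:r1} to all $r$ in three ways: asymptotically for hypergraphs with small codegrees, exactly for hypergraphs with sublinear thresholds, and with an optimal loss in the exponent for all hypergraphs. We do not obtain an exact formula for every $H$. Throughout, $1\le r<s$, and for $B\subseteq V(H)$ we let $\deg_H(B)$ be the number of edges of $H$ which \emph{intersect}~$B$.

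\subsection{Hypergraphs with small codegrees}

Call a nonempty set $B\subseteq V(H)$ \textbf{thin} in $H$ if $|e\cap B|\le r$ for every edge $e$, and define
$$b_r(H)=\max_{H'\subseteq H}\ \min_{B\text{ thin in }H'}\frac{\deg_{H'}(B)}{|B|},$$
where $H'$ ranges over sub-hypergraphs with at least one vertex. Single vertices are thin, so $b_r(H)\le d(H)$. At the two ends of the range of $r$ we have $b_1(H)=d(H)$ and $b_s(H)=\max_{H'\subseteq H}e_{H'}/v_{H'}$ (see Appendix, Claim~\ref{cl:ends}). The latter is the parameter which governs the appearance of $H$ in a purely random hypergraph (see~\cite{Bol,JLR} for graphs).

The player can build $H$ by adding one thin set at a time to a fixed partial copy. This gives the following bound.

\begin{restatable}{theorem}{Upper}\label{thm:upper}
For every $s$-graph $H$ we have $\tau^{(r)}(H)\le n^{r-1/b_r(H)}$.
\end{restatable}

Our main result is a converse. If the codegrees are small, then whatever an arbitrary strategy can build, this simple strategy can build equally fast, apart from a few edges.

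\begin{restatable}{theorem}{Lower}\label{thm:lower}
Let $H$ be an $s$-graph with $k$ vertices, let $Z\subseteq V(H)$, and let $\Delta\ge1$ be an integer such that any two vertices outside $Z$ lie in at most $\Delta$ common edges. Let $b>0$ and
$$M=b|Z|+(r+2)\,kb\,(\Delta/b)^{1/(r+1)}.$$
If $b_r(H')>b$ for every $H'$ obtained from $H$ by deleting at most $M$ edges, then
$$\tau^{(r)}(H)\ge n^{r-1/b}.$$
\end{restatable}

The main case is $Z=\emptyset$ and $\Delta=\Delta_2(H)$. If $b$ is of the order of the average degree and $\Delta=o(b)$, then $M=o(e_H)$.

\begin{corollary}\label{cor:edit}
For every $\eps>0$ there is $\kappa=\kappa(r,\eps)$ with the following property. From every $s$-graph $H$ with $k$ vertices and degeneracy $d$, one can delete at most $\kappa kd(\Delta_2(H)/d)^{1/(r+1)}$ edges so that the remaining $s$-graph $H'$ is edgeless or satisfies
$$n^{r-(1+\eps)/b_r(H')}\le\tau^{(r)}(H')\le n^{r-1/b_r(H')}.$$
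\end{corollary}

\begin{proof}
Start with $H'=H$. While $H'$ has an edge and the lower bound fails, Theorem~\ref{thm:lower} with $Z=\emptyset$, $\Delta=\Delta_2(H)$ and $b=b_r(H')/(1+\eps)$ provides at most $M$ edges whose deletion reduces $b_r(H')$ by a factor of at least $1+\eps$. In the $i$-th step $b\le d(1+\eps)^{-i}$, so the numbers of deleted edges are bounded by a geometric series with the required sum.
\end{proof}

The number of deleted edges is always at most $\kappa k^{s-1/(r+1)}$. It is therefore negligible for every dense hypergraph, with no assumption on its codegrees.

When $b_r(H)$ is insensitive to the deletion of a few edges, we obtain the exponent of $H$ itself. Our first application shows that Theorem~\ref{thm:r1} extends asymptotically to every $r$ for almost all hypergraphs, sparse or dense.

\begin{restatable}{corollary}{Random}\label{cor:random}
Let $H$ be a random $s$-graph on $k$ vertices in which edges appear independently with probability $\pi=\pi(k)$, where $D:=\pi\binom{k-1}{s-1}\to\infty$. For every $\eps>0$, with probability tending to $1$ as $k\to\infty$, the $s$-graph $H$ satisfies
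$$n^{r-(1+\eps)/D}\le\tau^{(r)}(H)\le n^{r-(1-\eps)/D}.$$
\end{restatable}

For these hypergraphs Theorem~\ref{thm:count} gives only the exponent $r-(s+o(1))/D$, so it is almost never sharp.

Our second application is an analogue of the Erd\H{o}s--Stone theorem. The \textbf{blow-up} $F(q)$ of an $s$-graph $F$ is obtained by replacing each vertex by a class of $q$ vertices and each edge by a complete $s$-partite $s$-graph.

\begin{restatable}{corollary}{Blowup}\label{cor:blowup}
For every $s$-graph $F$ with at least one edge, every $\eps>0$ and all sufficiently large $q$,
$$n^{r-\frac{1+\eps}{b_r(F)q^{s-1}}}\le\tau^{(r)}(F(q))\le n^{r-\frac{1}{b_r(F)q^{s-1}}}.$$
\end{restatable}

\begin{example}
If $F$ is a single edge, then $b_r(F)=1/r$. So the complete $s$-partite $s$-graph with classes of size $q$ has exponent $r-(r+o(1))/q^{s-1}$ as $q\to\infty$. In place of the numerator $r$, degeneracy would give $1$ and Theorem~\ref{thm:count} would give $s$.
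\end{example}

\begin{example}
The deletions in Theorem~\ref{thm:lower} cannot be omitted. Let $r=2$, and let $H$ consist of all triples on $k$ vertices which contain a vertex $z$, together with a tight cycle on the other $k-1$ vertices. We may take $Z=\{z\}$ and $\Delta=3$. It is shown in~\cite{BPR} that $\tau^{(2)}(H)=n^{2-2/k}$. A thin set containing $z$ has at most two vertices, and any other thin set has at most $2(k-1)/3$. Counting the edges through $z$ which they meet gives $b_2(H)\ge(2/3-o(1))k$. After the cycle is deleted, $b_2$ drops to at most $k/2$.
\end{example}

\subsection{All sublinear thresholds}

For an exact result we need a wider class of sets. Let $B\subseteq V(H)$ be nonempty and partition it into singletons. Process the edges which meet $B$ one at a time, each time merging all the current parts met by the edge. We call $B$ a \textbf{cluster} in $H$ if the order can be chosen so that every edge meets at most $r$ parts when it is processed. Define
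$$c_r(H)=\max_{H'\subseteq H}\ \min_{B\text{ a cluster in }H'}\frac{\deg_{H'}(B)}{|B|}.$$
Thin sets are clusters, so $c_r(H)\le b_r(H)$. A single edge shows that $c_r(H)\ge1/r$.

\begin{restatable}{theorem}{Sublinear}\label{thm:sub}
Let $H$ be an $s$-graph and $c=c_r(H)$.
\begin{itemize}
\item[(i)] If $(r-1)c<1$, then $\tau^{(r)}(H)=n^{r-1/c}$. Moreover, $r-1/c=1-1/j$ for a positive integer~$j$.
\item[(ii)] If $(r-1)c=1$, then $n/(\ln n)^{\kappa}\le\tau^{(r)}(H)\le n$ for some constant $\kappa$.
\item[(iii)] If $(r-1)c>1$, then $\tau^{(r)}(H)\ge n^{1+\eps}$ for some constant $\eps>0$.
\end{itemize}
\end{restatable}

This identifies the hypergraphs which can be built in $n^{1-\Omega(1)}$ rounds and answers both questions of~\cite{BPR} for them. In particular, Theorem~\ref{thm:count} is sharp for such an $H$ exactly when $c_r(H)=\mu^{(r)}(H)$. For $r=1$, every cluster is thin and case (i) always applies, so we recover Theorem~\ref{thm:r1}.

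\begin{example}
Let $r=2$ and let $P$ be the tight path with edges $\{i,i+1,i+2\}$, $i\in[m]$. In a sub-hypergraph of $P$, take the last maximal run of consecutive edges, and say it has $j$ edges. Its vertices other than the first form a cluster with ratio $j/(j+1)$. Hence $c_2(P)\le m/(m+1)$, and Theorems~\ref{thm:sub} and~\ref{thm:count} give $\tau^{(2)}(P)=n^{1-1/m}$.
\end{example}

\subsection{Bounds for all hypergraphs}

For $H$ of degeneracy $d$, Theorem~\ref{thm:count} gives $\tau^{(r)}(H)\ge n^{r-s/d}$. For $r=1$ the factor $s$ can be replaced by $1$. We show that for each $r\ge2$ the correct factor is logarithmic in $s$.

\begin{restatable}{theorem}{General}\label{thm:general}
Let $C=2r\ln(1+s/r)$. Every $s$-graph $H$ satisfies
$$n^{r-C/d(H)}\le\tau^{(r)}(H)\le n^{r-1/d(H)}.$$
Moreover, for all $2\le r<s$ there is an $s$-graph $H$ with $\tau^{(r)}(H)\le n^{r-C/(7d(H))}$.
\end{restatable}

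\subsection{Probabilistic tools}\label{sec:tools}

We write $V=V(H)$, $k=v_H$, $m=e_H$ and $p=t/\binom nr$, where $t$ is the number of rounds. Except in Section~\ref{sec:cor} and the Appendix, implicit constants may depend on $H$.

In the lower bounds we fix a strategy and, as in~\cite{BMPR}, we fix the way in which the copy of $H$ is to arise. A \textbf{pattern} is an ordering $e_1,\dots,e_m$ of the edges of $H$, together with an $r$-element set $A_i\subset e_i$, the \textbf{tail} of $e_i$, for each $i$. Given a pattern, let $\cF_i(j)$ be the set of injections $\phi:V\to[n]$ for which there are rounds $j_1<\dots<j_i\le j$ with
$$U_{j_a}=\phi(A_a)\quad\text{and}\quad U_{j_a}\cup V_{j_a}=\phi(e_a)\qquad\text{for }a=1,\dots,i.$$
Set $\cF_i=\cF_i(t)$. There are finitely many patterns, so to show that the player a.a.s.\ fails, it suffices to show for each pattern that a.a.s.\ $\cF_m=\emptyset$. For $S\subseteq V$, let $N_i(S)$ be the number of distinct restrictions to $S$ of members of $\cF_i$. Note that $N_i(S)\le N_{i-1}(S)$.

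The first lemma uses the fact that the player cannot see the future.

\begin{lemma}\label{lem:hit}
If $A_i\subseteq S\subseteq V$ and $N,\omega>0$, then
$$\Prob\big(N_{i-1}(S)\le N\text{ and }N_i(S)>\omega pN\big)\le1/\omega.$$
\end{lemma}

\begin{proof}
Consider the restrictions $\psi$ to $S$ of members of $\cF_{i-1}(j-1)$. If there are at most $N$ of them, let $X_j$ count those with $\psi(A_i)=U_j$. Otherwise let $X_j=0$. As $U_j$ is independent of the past, $\E X_j\le N/\binom nr$. If $N_{i-1}(S)\le N$, then $N_i(S)\le\sum_{j\le t}X_j$, and Markov's inequality applies.
\end{proof}

The second lemma is a version of the fact that rigid extensions have boundedly many copies in a random graph (Shelah and Spencer~\cite{SS}).

\begin{lemma}\label{lem:rigid}
Let $b>0$, $t\le n^{r-1/b}$, $i\le m$ and $T\subseteq V$.
\begin{itemize}
\item[(a)] If $a\le i$ and $A_a\subseteq T$, then a.a.s.\ $N_i(T\cup e_a)=O(N_i(T))$.
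\item[(b)] Let $S\subseteq V\setminus T$ be nonempty. Suppose that for every nonempty $S'\subseteq S$, more than $b|S'|$ indices $a\le i$ satisfy $A_a\subseteq T\cup S$ and $A_a\cap S'\ne\emptyset$. Then a.a.s.\ $N_i(T\cup S)=O(N_i(T))$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $p=O(n^{-1/b})$. The probability that $w$ prescribed $r$-sets, not necessarily distinct, are drawn in $w$ distinct rounds is at most $p^w$. So a.a.s.\ every $r$-set is drawn $O(1)$ times, which proves (a).

For (b), choose $\gamma>0$ such that the number of indices in the assumption is always at least $b|S'|+\gamma$, and let $J$ be a large constant. Suppose that more than $(J|S|)^{|S|}$ of the restrictions to $T\cup S$ agree on $T$. Then we can choose $\psi_1,\dots,\psi_J$ among them so that, for each $h$, the set $S_h$ of vertices of $S$ which $\psi_h$ maps outside the images of $\psi_1,\dots,\psi_{h-1}$ is nonempty.

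For each $h$, consider the sets $\psi_h(A_a)$ with $a\le i$, $A_a\subseteq T\cup S$ and $A_a\cap S_h\neq\emptyset$. They were drawn in distinct rounds. Each contains a new vertex, so these rounds also differ from those used for smaller $h$. Summing over the $O(1)$ choices of $S_1,\dots,S_J$, the probability that such a sequence exists is at most
$$\sum O\Big(n^{|T|}\prod_{h=1}^Jn^{|S_h|}p^{b|S_h|+\gamma}\Big)=O\big(n^{|T|}p^{\gamma J}\big),$$
which is $o(1)$ for $J$ large enough.
\end{proof}

\section{Proofs of Theorems~\ref{thm:upper} and~\ref{thm:lower}}\label{sec:main}

\subsection{The upper bound}

\Upper*

We begin with an observation. Let $B$ be a thin set in an $s$-graph $F$ which minimises the ratio $\deg_F(B)/|B|$. Nonempty subsets of $B$ are thin too. Hence, for every $B'\subseteq B$,
\begin{equation}\label{eq:safe}
\big|\{e\in E(F):\emptyset\ne e\cap B\subseteq B'\}\big|=\deg_F(B)-\deg_F(B\setminus B')\le b_r(F)|B'|.
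\end{equation}
The rest is the standard second moment argument for rooted extensions (compare~\cite{Spe}).

\begin{proof}
Let $b=b_r(H)$ and $t=\omega n^{r-1/b}$, where $\omega\to\infty$ and, without loss of generality, $\omega\le\ln n$. We show by induction on $v_{H'}$ that every $H'\subseteq H$ can a.a.s.\ be built in $O(t)$ rounds. As $\omega$ is arbitrary, this suffices.

Take a thin set $B$ of minimum ratio in $H'$, build a copy of $H'-B$, and fix it. Assign to the vertices $v\in B$ disjoint sets $W_v$ of size $\Omega(n)$ which avoid this copy. We consider maps $\psi$ on $V(H')$ which extend the fixed copy and satisfy $\psi(v)\in W_v$ for $v\in B$.

For each edge $e$ meeting $B$, choose an $r$-set $A_e$ with $e\cap B\subseteq A_e\subset e$, and devote a separate phase of $t$ rounds to $e$. Whenever a set of the form $\psi(A_e)$ is drawn in this phase, the player answers with $\psi(e\setminus A_e)$. This answer lies in the fixed copy, so it does not depend on $\psi$. Let $X$ count the maps $\psi$ such that, for every $e$ meeting $B$, the set $\psi(A_e)$ is drawn in the phase of $e$. Each of these maps gives a copy of $H'$.

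A given $r$-set is drawn in a given phase with probability $(1+o(1))p$. These events are negatively correlated for two distinct sets, and distinct phases are independent. If $\psi$ and $\psi'$ agree on $B$ exactly in the set $B'$, then by~\eqref{eq:safe} we have $\psi(A_e)=\psi'(A_e)$ for at most $b|B'|$ edges $e$. Therefore
$$\frac{\mathrm{Var}(X)}{(\E X)^2}=O\Big(\sum_{\emptyset\ne B'\subseteq B}(np^b)^{-|B'|}\Big)=o(1),$$
and a.a.s.\ $X>0$.
\end{proof}

\subsection{The lower bound}

\Lower*

The idea is to reveal the images of a small set $R$ of vertices of $H$ and to follow which other images they determine as the edges arrive. The player's answer is essentially a function of the random set. So a vertex which has been chosen by the player in many edges is likely to be determined by a random $R$. (Katz and Trevisan~\cite{KT} use a random set of coordinates in a similar way for locally decodable codes.) It turns out that the vertices become determined in batches, and that these batches are thin once a few edges are deleted.

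\begin{proof}
Let $t\le n^{r-1/b}$ and fix a pattern. Call $T\subseteq V$ \textbf{$i$-closed} if
\begin{itemize}
\item[(C1)] $e_a\subseteq T$ whenever $a\le i$ and $A_a\subseteq T$, and
\item[(C2)] for every $S\subseteq V\setminus T$, at most $b|S|$ indices $a\le i$ satisfy $\emptyset\ne A_a\setminus T\subseteq S$.
\end{itemize}
Given $R\subseteq V$, define $R=T_0\subseteq T_1\subseteq\dots\subseteq T_m$ as follows. To obtain $T_i$, start from $T_{i-1}$. While the current set is not $i$-closed, add to it an edge $e_a$ violating (C1) or an inclusion-minimal set $S$ violating (C2), chosen by some fixed rule. Call an index $i$ \textbf{late} if $A_i\subseteq T_{i-1}$. The theorem follows from the next two claims.

\begin{claim}\label{cl:late}
If some set $R$ has more than $b|R|$ late indices, then a.a.s.\ $\cF_m=\emptyset$.
\end{claim}

Let $S$ be a minimal set violating (C2), and let $\emptyset\ne S'\subseteq S$. The set $S\setminus S'$ does not violate (C2), so more than $b|S'|$ of the indices counted for $S$ have tails meeting $S'$. Thus Lemma~\ref{lem:rigid} applies to every step of the construction, and a.a.s.\ $N_i(T_i)=O(N_i(T_{i-1}))$ for all $i$.

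Let $\ell_i$ be the number of late indices up to $i$. We have $N_0(T_0)\le n^{|R|}$. We now use induction on $i$. For late $i$ we apply Lemma~\ref{lem:hit} with $S=T_{i-1}$ and $\omega=\ln n$, and for other $i$ we use $N_i(T_{i-1})\le N_{i-1}(T_{i-1})$. This gives, a.a.s.,
$$N_i(T_i)\le n^{|R|}p^{\ell_i}(\ln n)^{2i}.$$
Since $p=O(n^{-1/b})$ and $\ell_m>b|R|$, the bound for $i=m$ is $o(1)$. This proves Claim~\ref{cl:late}.

\begin{claim}\label{cl:delete}
If every set $R$ has at most $b|R|$ late indices, then one can delete at most $M$ edges from $H$ to obtain $H'$ with $b_r(H')\le b$.
\end{claim}

Suppose first that $\Delta>b$. For $R=V$ all indices are late, so $m\le bk\le M$ and we may delete all edges. From now on $\Delta\le b$. Put $\eta=(\Delta/b)^{1/(r+1)}$ and note that
$$\Delta\eta^{-r}=b\eta\ge1.$$
Let $R$ contain $Z$, and let it contain each other vertex independently with probability $\eta$. Delete the edge $e_i$ if
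$$\text{(D1) } i\text{ is late},\quad\text{or}\quad\text{(D2) } T_i\ne T_{i-1},\quad\text{or}\quad\text{(D3) } e_i\setminus A_i\not\subseteq T_{i-1}.$$
The expected number of edges of type (D1) is at most $b|Z|+b\eta k$. There are at most $k\le b\eta k$ edges of type (D2).

For (D3), fix $v\notin Z$ and list, in increasing order, the indices $i$ with $v\in e_i\setminus A_i$. Let $Y_v$ count those for which $v\notin T_{i-1}$. If a listed index $a$ has $A_a\subseteq R$, then $v\in T_a$ by (C1), and no later index is counted. Every vertex outside $Z$ lies in the tails of at most $\Delta$ listed indices. So among the first $hr\Delta$ listed indices, if there are that many, we can greedily find $h$ for which the sets $A_a\setminus Z$ are pairwise disjoint. These tails are contained in $R$ independently, each with probability at least $\eta^r$. Hence $\Prob(Y_v>hr\Delta)\le(1-\eta^r)^h$ for all $h\ge1$, and
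$$\E Y_v\le r\Delta\eta^{-r}=rb\eta.$$
There are at most $\sum_{v\notin Z}Y_v$ edges of type (D3). In total, the expected number of deleted edges is at most $b|Z|+(r+2)b\eta k=M$. Fix $R$ for which at most $M$ edges are deleted, and let $H'$ be what remains. Every edge $e_a$ of $H'$ satisfies
\begin{equation}\label{eq:survive}
e_a\setminus A_a\subseteq T_a\quad\text{and}\quad A_a\not\subseteq T_a.
\end{equation}

It remains to find a thin set of ratio at most $b$ in an arbitrary $H''\subseteq H'$. Put $T_{m+1}=V$, and let $i$ be the least index with $V(H'')\subseteq T_i$. If $i=0$, then $H''$ has no edges by~\eqref{eq:survive}, and any vertex will do. Otherwise let $B=V(H'')\setminus T_{i-1}$, which is nonempty.

Let $e_a$ be an edge of $H''$. Since $A_a\subseteq T_i$, we get from~\eqref{eq:survive} that $a\le i-1$, and then that $e_a\setminus A_a\subseteq T_{i-1}$. Thus
$$e_a\cap B=A_a\setminus T_{i-1}.$$
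In particular $B$ is thin in $H''$. As $T_{i-1}$ is $(i-1)$-closed, (C2) gives $\deg_{H''}(B)\le b|B|$. This proves Claim~\ref{cl:delete}, and with it the theorem.
\end{proof}

\section{Proofs of Corollaries~\ref{cor:random} and~\ref{cor:blowup}}\label{sec:cor}

In this section, asymptotic notation refers to $k\to\infty$ or $q\to\infty$.

Both lower bounds use the following procedure. Suppose that $b_r(H')\le b$ and $0<x\le v_{H'}$. Remove thin sets of ratio at most $b$ from $H'$ one after another, until at least $x$ vertices are gone. Let $S$ be the set of removed vertices, $B$ the last thin set, and $S_0=S\setminus B$. Then
\begin{equation}\label{eq:peel}
|S_0|<x\le|S|,\qquad\deg_{H'}(S)\le b|S|,\qquad B\text{ is thin in }H'-S_0.
\end{equation}

\subsection{Random hypergraphs}

\Random*

\begin{proof}
With probability tending to $1$, the $s$-graph $H$ has the following properties (see Appendix, Claim~\ref{cl:random}), and we use no others:
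\begin{itemize}
\item[(R1)] every set $W\subseteq V$ spans $(|W|/k)^sDk/s+o(Dk)$ edges;
\item[(R2)] $d(H)\le(1+o(1))D$;
\item[(R3)] $\Delta_2(H)=o(D)$.
\end{itemize}
The upper bound follows from (R2) and Theorem~\ref{thm:upper}.

For the lower bound, apply Theorem~\ref{thm:lower} with $Z=\emptyset$ and $b=D/(1+\eps)$. By (R3), $M=o(Dk)$. Suppose that deleting at most $M$ edges leaves $H'$ with $b_r(H')\le b$. Take sets as in~\eqref{eq:peel} with $x=\delta k$, where $\delta>0$ is a small constant. As $r<s$, the set $B$ spans no edge of $H'$. So it spans $o(Dk)$ edges of $H$, and (R1) gives $|B|=o(k)$. Hence $|S|=(\delta+o(1))k$. Applying (R1) to $V$ and $V\setminus S$, we obtain
$$\big(1-(1-\delta)^s-o(1)\big)\frac{Dk}{s}\le\deg_H(S)\le b|S|+M=\Big(\frac{\delta}{1+\eps}+o(1)\Big)Dk.$$
Since $(1-(1-\delta)^s)/s=\delta-O(\delta^2)$, this is false for $\delta$ small enough.
\end{proof}

\subsection{Blow-ups}

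\Blowup*

\begin{proof}
Put $b_0=b_r(F)$. Choose one vertex uniformly at random from each class of $F(q)$, independently. For a set $S$ of vertices of $F(q)$, let $I(S)\subseteq V(F)$ be the set of classes whose chosen vertex lies in $S$. Then $\E|I(S)|=|S|/q$, and each edge of $F(q)$ consists of chosen vertices with probability $q^{-s}$.

For the upper bound, it suffices by Theorem~\ref{thm:upper} to show that $b_r(F(q))\le b_0q^{s-1}$. Let $H'\subseteq F(q)$, and let $F'\subseteq F$ be induced by the classes which meet $V(H')$. Take a thin set $I_0$ of minimum ratio in $F'$, and let $B$ consist of the vertices of $H'$ in the classes of $I_0$. Then $B$ is thin in $H'$. If an edge of $H'$ meets $B$ and consists of chosen vertices, then the corresponding edge $f$ of $F'$ satisfies $\emptyset\ne f\cap I_0\subseteq I(B)$. By~\eqref{eq:safe},
$$q^{-s}\deg_{H'}(B)\le b_0\,\E|I(B)|=b_0|B|/q,$$
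as required.

For the lower bound, we may pass to a sub-hypergraph of $F$ and assume that $\deg_F(I)\ge b_0|I|$ for every thin set $I$. Apply Theorem~\ref{thm:lower} to $H=F(q)$ with $Z=\emptyset$, $\Delta=O(q^{s-2})$ and $b=b_0q^{s-1}/(1+\eps)$. Then $M=o(q^s)$. Suppose that deleting at most $M$ edges leaves $H'$ with $b_r(H')\le b$, and take sets as in~\eqref{eq:peel} with $x=\delta q$.

An edge of $H$ with more than $r$ vertices in $S$ has either been deleted, or contains a vertex of $S_0$ and another vertex of $S$. For large $q$, the number of such edges is at most $M+|S_0||S|\Delta=O(\delta|S|q^{s-1})$, where the implicit constant depends only on $F$. So the probability that $I(S)$ is neither thin nor empty is $O(\delta|S|/q)$. It follows that
$$\deg_H(S)=q^s\,\E\deg_F(I(S))\ge q^s\big(b_0\,\E|I(S)|-O(\delta|S|/q)\big)=(b_0-O(\delta))q^{s-1}|S|.$$
On the other hand, $\deg_H(S)\le b|S|+M=(b_0/(1+\eps)+o(1))q^{s-1}|S|$. This is a contradiction for $\delta$ small enough.
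\end{proof}

\section{Proof of Theorem~\ref{thm:sub}}\label{sec:sub}

\Sublinear*

\subsection{The upper bounds}

Assume that $(r-1)c\le1$. Let $H'\subseteq H$, and let $B$ be a cluster of minimum ratio in $H'$. Each edge meeting $B$ meets exactly one of the final parts of the merging, and each final part is itself a cluster. We may therefore choose $B$ so that the merging ends with a single part.

For a part $K$ which arises during the merging, let $j(K)$ be the number of edges processed so far which meet $K$. Define its \textbf{defect} by
$$\partial(K)=(r-1)j(K)+1-|K|.$$
The initial singletons have defect $0$. If an edge merges $K_1,\dots,K_g$ into $K$, which we regard as a new part even when $g=1$, then $j(K)=1+\sum_ij(K_i)$ and so
\begin{equation}\label{eq:defect}
\partial(K)=(r-g)+\sum_{i=1}^g\partial(K_i).
\end{equation}
Thus every defect lies between $0$ and $\partial(B)$, and $\partial(B)\le1+((r-1)c-1)|B|$. So all defects are $0$ in case (i), and at most $1$ in case (ii).

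In case (i), let $j=\deg_{H'}(B)$. If $j\ge1$, then $|B|=(r-1)j+1$ gives
\begin{equation}\label{eq:j}
r-1/c\ge r-|B|/j=1-1/j.
\end{equation}
Equality holds when $H'$ attains the maximum in the definition of $c$. This proves the second statement of (i).

Let $t\gg n^{r-1/c}$ and $\lambda=\min\{t/n,1\}$. Then $n\lambda^{j(K)}\to\infty$ for every part $K$. This follows from~\eqref{eq:j} in case (i), while $\lambda=1$ in case (ii). As in the proof of Theorem~\ref{thm:upper}, it suffices to extend a fixed copy of $H'-B$ to a copy of $H'$ in $O(t)$ rounds, and we again reserve disjoint sets $W_v$, $v\in B$, of size $\Omega(n)$ outside this copy. A \textbf{realisation} of a part $K$ is a choice of images in $W_v$ for all $v\in K$ such that, together with the fixed copy, the $j(K)$ processed edges meeting $K$ are present.

We claim that the player can a.a.s.\ obtain $\Omega(n\lambda^{j(K)})$ pairwise disjoint realisations of $K$ if $\partial(K)=0$, and one realisation if $\partial(K)=1$. For $K=B$ this is what we need. The claim is trivial for the initial singletons. Suppose that an edge $e$ merges $K_1,\dots,K_g$ into $K$, and that we have the claimed families for $K_1,\dots,K_g$. Choose an $r$-set $A\subset e$ which meets each $K_i$. Distinct $g$-tuples of realisations give distinct images of $A$. When one of these images is drawn, the player can complete it to the image of $e$ and so obtain a realisation of $K$. We devote $t$ rounds to this.

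If $\partial(K)=0$, then $g=r$ and all $K_i$ have defect $0$. The player uses each realisation of each $K_i$ at most once. Until half of the smallest family has been used, each round succeeds with probability
$$\Omega\Big(n^{-r}\prod_{i=1}^rn\lambda^{j(K_i)}\Big)=\Omega\big(\lambda^{j(K)-1}\big).$$
Both $t\lambda^{j(K)-1}$ and the size of the smallest family are $\Omega(n\lambda^{j(K)})$, so the claim follows from Chernoff's inequality.

If $\partial(K)=1$, then we are in case (ii) and $t\gg n$. By~\eqref{eq:defect}, exactly $r-1$ of the parts $K_i$ have defect $0$. So there are $\Omega(n^{r-1})$ tuples, each round succeeds with probability $\Omega(1/n)$, and a.a.s.\ some round succeeds. \qed

\subsection{The lower bounds}

Passing to a sub-hypergraph, assume that every cluster $B$ in $H$ has $\deg_H(B)\ge c|B|$. Fix a pattern, and let $H_i$ have vertex set $V$ and edges $e_1,\dots,e_i$. Following~\cite{BMPR}, we consider reachability. Let $\vec H_i$ be the digraph with an arc from $u$ to $v$ whenever $u\in A_a$ and $v\in e_a$ for some $a\le i$.

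Let $L=L(n)\ge1$ be such that a.a.s.\ every vertex of $[n]$ lies in at most $L$ of the sets $U_1,\dots,U_t$. By a union bound, we may take $L=\max\{1,t/n\}\ln n$ in general, and $L=O(1)$ if $t\le n^{1-\Omega(1)}$. If $uv$ is an arc of $\vec H_i$ and $\phi\in\cF_i$, then $\phi(u)$ leaves at most $sL$ possibilities for $\phi(v)$. Hence, a.a.s.,
\begin{equation}\label{eq:reach}
N_i(S\cup S')\le(sL)^kN_i(S)\quad\text{if all of $S'$ is reachable from $S$ in $\vec H_i$}.
\end{equation}

Let $\omega\to\infty$. For $i=0,\dots,m$ we construct a family $\cK_i$ of disjoint nonempty subsets of $V$, depending only on the pattern, with the following properties.
\begin{itemize}
\item[(K1)] In $\vec H_i$, every vertex is reachable from some member of $\cK_i$, and any two vertices of the same member are reachable from each other.
\item[(K2)] No edge of $H_i$ meets two members of $\cK_i$. Each member is a cluster in $H_i$ whose merging ends with a single part.
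\item[(K3)] A.a.s., $N_i(K)\le(\omega L)^{O(1)}n^{|K|}p^{\deg_{H_i}(K)}$ for every $K\in\cK_i$, where the exponent $O(1)$ depends only on $H$.
\end{itemize}
Let $\cK_0$ consist of all singletons. Given $\cK_{i-1}$, choose for each $u\in A_i$ a member of $\cK_{i-1}$ from which $u$ is reachable in $\vec H_{i-1}$. Call the chosen members \textbf{owners}; there are at most $r$ of them. In $\vec H_i$, each vertex of each owner reaches a vertex of $A_i$. It therefore reaches all of $e_i$, and hence all of every member of $\cK_{i-1}$ which meets $e_i$. This gives (K1) in both of the cases below.

\subsubsection*{Case 1: some owner is disjoint from $e_i$.}
Let $\cK_i$ consist of the members of $\cK_{i-1}$ which are disjoint from $e_i$. Properties (K2) and (K3) are inherited.

\subsubsection*{Case 2: every owner meets $e_i$.}
Let $K^*$ be the union of the owners $K_1,\dots,K_g$. Let $\cK_i$ consist of $K^*$ and the members of $\cK_{i-1}$ which are disjoint from $e_i$. No edge of $H_{i-1}$ meets two owners. So in $K^*$ we can first merge each owner into a single part and then process $e_i$, which meets exactly $g\le r$ parts. This gives (K2), and also
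$$\deg_{H_i}(K^*)=1+\sum_{h=1}^g\deg_{H_{i-1}}(K_h).$$
By~\eqref{eq:reach}, a.a.s.\ $N_{i-1}(K^*\cup A_i)\le(sL)^k\prod_hN_{i-1}(K_h)$. Now (K3) for $K^*$ follows from (K3) for the owners and Lemma~\ref{lem:hit} with $S=K^*\cup A_i$.

\medskip

By (K1) there is some $K\in\cK_m$. By (K2) it is a cluster in $H$, so $\deg_H(K)\ge c|K|$. Provided that $np^c\le1$, (K3) gives a.a.s.
$$N_m(K)\le(\omega L)^{O(1)}np^c.$$
It remains to check that the right-hand side is $o(1)$, for then $\cF_m=\emptyset$.

In case (i), let $t=o(n^{r-1/c})$. Then $np^c\to0$ and $L=O(1)$, and we let $\omega$ grow slowly enough. In case (ii), let $t\le n/(\ln n)^\kappa$ and $L=\omega=\ln n$. Then $np^c=O((\ln n)^{-c\kappa})$, and we take $\kappa$ large. In case (iii), let $t\le n^{1+\eps}$, $L=n^{\eps}\ln n$ and $\omega=\ln n$. Then $np^c=O(n^{1-(r-1)c+c\eps})$, and we take $\eps$ small. \qed

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

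\General*

The upper bound follows from Theorem~\ref{thm:upper}, since $b_r(H)\le d(H)$. For the lower bound, we give each vertex of $H$ a weight which measures how much freedom its image still has. When an edge is about to be added, its total weight can be taken to be at most about $r$. This will let us reduce the weight of each of its vertices geometrically.

\subsection{A partition lemma}

For $x\in[0,1]^V$ and $S\subseteq V$, write $x(S)=\sum_{v\in S}x_v$. Call a family $\cG$ of maps $V\to[n]$ \textbf{$(x,Q)$-bounded} if, for every $S\subseteq V$, every map $V\setminus S\to[n]$ has at most $Qn^{x(S)}$ extensions in $\cG$.

The next proof combines a partition into almost uniform parts, in the spirit of~\cite{ANSTV}, with the tight set argument for polymatroids~\cite{Edm}.

\begin{lemma}\label{lem:partition}
Let $Q,N\ge1$ and $e\subseteq V$. Let $\cG$ be an $(x,Q)$-bounded family with at most $N$ distinct restrictions to $e$. Then $\cG$ can be partitioned into $(y,Q(\ln n)^{O(1)})$-bounded families $\cG_y$, some possibly empty. Here $y$ ranges over the vectors whose coordinates are multiples of $1/\ln n$ and which satisfy $0\le y\le x$ and $y(e)\le\log_nN$.
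\end{lemma}

\begin{proof}
Assume that $\cG\ne\emptyset$. For $\phi\in\cG$ and $S\subseteq V$, let $f_S(\phi)$ count the members of $\cG$ which agree with $\phi$ outside $S$. Let $\Lambda=(1+k\log_2n)^{2^k}$. By the pigeonhole principle, there are numbers $D_S$ and a subfamily $\cG'$ with $|\cG'|\ge|\cG|/\Lambda$ such that $D_S\le f_S(\phi)<2D_S$ for all $\phi\in\cG'$ and all $S$.

Choose $\phi\in\cG'$ uniformly at random. Let $h(S)$ be the entropy, to base $n$, of its restriction to $S$, and put $g(S)=h(V)-h(V\setminus S)$. Entropy is submodular, so $g$ is supermodular. As $g(S)$ is a conditional entropy, $g(S)\le x(S)+\sigma$, where $\sigma=\log_nQ$. The restriction of $\phi$ to $V\setminus S$ takes at most $|\cG|/D_S$ values, so
\begin{equation}\label{eq:fibre}
D_S\le\Lambda n^{g(S)}.
\end{equation}

Among the vectors $0\le y\le x$ with $y(S)\ge g(S)-\sigma$ for all $S$, choose one which minimises $y(V)$. Call $S$ tight if $y(S)=g(S)-\sigma$. By minimality, every $v$ with $y_v>0$ lies in a tight set. By supermodularity, a union of two tight sets is tight. So if $y\ne0$, some tight set contains the support of $y$, and hence $y(V)\le h(V)-\sigma$. Then
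$$y(e)=y(V)-y(V\setminus e)\le h(V)-g(V\setminus e)=h(e)\le\log_nN.$$
The conclusion $y(e)\le\log_nN$ also holds if $y=0$. By~\eqref{eq:fibre}, the family $\cG'$ is $(y,2\Lambda Q)$-bounded. Rounding the coordinates of $y$ down to multiples of $1/\ln n$ costs a constant factor.

Now remove $\cG'$ from $\cG$ and repeat. The family is exhausted after $O(\Lambda\ln n)$ steps. Finally, merge the parts which have the same vector $y$.
\end{proof}

\subsection{The lower bound}

Let $d=d(H)$ and $\beta=C/d$. We may assume that $H$ has minimum degree $d$. We may also assume that $\beta<r$, as otherwise there is nothing to prove. Let $t\le n^{r-\beta}$, so that $p=O(n^{-\beta})$, and fix a pattern.

Since $(1-\frac{\beta}{2r})^d<\exp(-\frac{\beta d}{2r})=\frac{r}{r+s}$, we can choose $\theta>0$ and $\beta'$ with
$$2r\theta<\beta'<\beta\quad\text{and}\quad(1-\theta)^d\le\frac r{r+s}.$$
Define
$$\xi(a)=\max\big\{0,\ (1-\theta)^a(1+r/s)-r/s\big\}.$$
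Then $\xi(0)=1$, and $\xi(a)=0$ for $a\ge d$. For a vector $y$ and an edge $e$, let $y^e$ be obtained from $y$ by replacing $y_v$ with $\max\{0,y_v-\theta(y_v+r/s)\}$ for each $v\in e$. If $v\in e$ and $y_v\le\xi(a)$, then $y^e_v\le\xi(a+1)$. Put $N=s!\binom nr$. If $y(e)\le\log_nN=r+o(1)$, then the total decrease is at most $\theta(y(e)+r)\le\beta'$ for large $n$. So in this case
\begin{equation}\label{eq:decrease}
y^e(S)\ge\max\{y(S)-\beta',\ y(S\setminus e)\}\quad\text{for all }S\subseteq V.
\end{equation}

As before, $H_i$ has the edges $e_1,\dots,e_i$. For $i=0,\dots,m$ we construct a non-random index set $\Gamma_i$ of size $(\ln n)^{O(1)}$ and a number $Q_i=(\ln n)^{O(1)}$. For each $\gamma\in\Gamma_i$ we construct a non-random vector $x^\gamma$ and families $\cG_\gamma(0)\subseteq\dots\subseteq\cG_\gamma(t)$, where $\cG_\gamma(j)$ is determined by the first $j$ rounds. They will satisfy the following.
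\begin{itemize}
\item[(G1)] $0\le x_v^\gamma\le\xi(\deg_{H_i}(\{v\}))$ for all $v\in V$ and $\gamma\in\Gamma_i$.
\item[(G2)] A.a.s., $\cF_i(j)\subseteq\bigcup_{\gamma\in\Gamma_i}\cG_\gamma(j)$ for all $j\le t$.
\item[(G3)] A.a.s., $\cG_\gamma(t)$ is $(x^\gamma,Q_i)$-bounded for all $\gamma\in\Gamma_i$.
\end{itemize}
For $i=0$, take the single family of all injections, the all-ones vector, and $Q_0=1$.

Let $i\ge1$, $e=e_i$ and $\gamma\in\Gamma_{i-1}$. Before round $j$, let $\cC(j)$ consist of those $\phi\in\cG_\gamma(j-1)$ for which the player would add the edge $\phi(e)$ if $U_j$ were $\phi(A_i)$. If $\cG_\gamma(j-1)$ is not $(x^\gamma,Q_{i-1})$-bounded, let $\cC(j)=\emptyset$ instead. The player has one answer to each $r$-set, so $\cC(j)$ has at most $N$ restrictions to $e$. Still before round $j$, use Lemma~\ref{lem:partition} to split $\cC(j)$ into $(y,Q)$-bounded families $\cC_y(j)$, where $Q=(\ln n)^{O(1)}$.

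Let $\Gamma_i$ consist of all pairs $(\gamma,y)$ with $y$ as in that lemma, and put
$$x^{(\gamma,y)}=y^e,\qquad\cG_{(\gamma,y)}(j)=\bigcup_{1\le j'\le j}\big\{\phi\in\cC_y(j'):\phi(A_i)=U_{j'}\big\}.$$
Then (G1) holds, and (G2) follows from (G2) and (G3) for $i-1$.

To prove (G3), fix $(\gamma,y)$, a set $S\subseteq V$ and a map $\psi:V\setminus S\to[n]$. Let $X_j$ count the extensions $\phi\in\cC_y(j)$ of $\psi$ with $\phi(A_i)=U_j$. Given the past, $X_j$ has expectation at most $Qn^{y(S)}/\binom nr$. Also, $U_j$ leaves at most $s!$ possibilities for the restriction of $\phi$ to $e$, so
$$X_j\le w:=s!\,Qn^{y(S\setminus e)}.$$
Since $\exp(z)\le1+2z$ on $[0,1]$, we get $\E\exp(\sum_jX_j/w)\le\exp(2pQn^{y(S)}/w)$. By Markov's inequality and~\eqref{eq:decrease}, with probability at least $1-\exp(-\ln^2n)$,
$$\sum_{j\le t}X_j\le2pQn^{y(S)}+w\ln^2n\le(\ln n)^{O(1)}n^{y^e(S)}.$$
A union bound over the $n^{O(1)}$ choices of $(\gamma,y)$, $S$ and $\psi$ gives (G3).

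Finally, let $(\gamma,y)\in\Gamma_m$. All degrees in $H$ are at least $d$, so $y^{e_m}=0$ by (G1). Then $y(V)\le\beta'$ by~\eqref{eq:decrease}, and therefore
$$\E|\cG_{(\gamma,y)}(t)|\le pQn^{\beta'}=n^{\beta'-\beta+o(1)}.$$
Summing over $\Gamma_m$ and using (G2), we conclude that a.a.s.\ $\cF_m=\emptyset$. \qed

\subsection{The construction}

Let $2\le r<s$ and $q=\lfloor r/2\rfloor$. Let $\ell\ge1$ be the largest integer with $q2^\ell\le s-1$. Then $s\le q2^{\ell+1}\le r2^\ell$, so $1+s/r\le3^\ell$. As $r\le3q$, we obtain $C\le6q\ell\ln3\le7q\ell$. It thus suffices to find $H$ with
$$d(H)\ge\ell\quad\text{and}\quad\tau^{(r)}(H)\le n^{r-q}.$$

Take $s-2q$ hub vertices, and $\ell$ disjoint sequences of $q2^\ell$ further vertices each. Halve each sequence repeatedly, obtaining intervals of length $q2^i$ for $i=\ell,\dots,0$. For every such interval with $i\ge1$, let $H$ have an edge which consists of the interval and the first $s-q2^i$ hubs. Each vertex of a sequence has degree $\ell$. Each hub lies in all the edges with $i=1$, and there are at least $\ell$ of these. So $d(H)\ge\ell$.

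Let $t\gg n^{r-q}$. Fix images for the hubs, and assign to the other vertices $v$ disjoint sets $W_v$ of size $\Omega(n)$ which avoid these images. A realisation of an interval is a choice of images in the sets $W_v$ for its vertices, such that the edges of the interval and of all its subintervals are present. Its \emph{label} is the set of images of its first $q$ vertices. We claim that, for each interval, the player can a.a.s.\ obtain $\Omega(n^q)$ realisations with distinct labels in $O(t)$ rounds.

This is trivial for intervals of length $q$. Suppose that we have such families for both halves of an interval. The player waits for random sets which consist of the label of an unused realisation of the first half, the label of any realisation of the second half and, if $r$ is odd, the image of the first hub. Each such set is completed to the required edge, and the new realisation inherits the label of its first half. While at least half of the first family is unused, each round succeeds with probability $\Omega(n^{2q-r})$. So a.a.s.\ half of that family is used within $t$ rounds, which proves the claim. One realisation of each of the $\ell$ sequences gives a copy of $H$. \qed

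\section{Open Questions}

The problem of finding $\tau^{(r)}(H)$ exactly for every $H$ is not settled by our results. In the superlinear range they leave room both for the effect of large codegrees and for the effect of a few edges. We do not know how many edges can matter.

\begin{problem}
What is the largest exponent which can replace $1/(r+1)$ in Theorem~\ref{thm:lower}, if the factor $r+2$ may be replaced by any constant?
\end{problem}

Corollary~\ref{cor:random} needs the average degree to grow. For bounded average degree, $b_r(H)$ is still a natural candidate.

\begin{problem}
Let $H$ be a random $D$-regular $s$-graph on $k$ vertices, with $D$ fixed and $k\to\infty$. Is it typically true that $\tau^{(r)}(H)\ge n^{r-(1+o(1))/b_r(H)}$?
\end{problem}

For $r=2$ and large $s$, the construction in Section~\ref{sec:general} shows that the best value of $C$ in Theorem~\ref{thm:general} is at least $(1-o(1))\log_2s$.

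\begin{problem}
For fixed $r\ge2$, find the best value of $C$ in Theorem~\ref{thm:general} asymptotically as $s\to\infty$.
\end{problem}

\section*{Appendix}

\subsection*{The parameters $b_1$ and $b_s$}

\begin{claim}\label{cl:ends}
For every $s$-graph $H$ we have $b_1(H)=d(H)$ and $b_s(H)=\max_{H'\subseteq H}e_{H'}/v_{H'}$.
\end{claim}

\begin{proof}
For $r=1$, the ratio of a thin set is the average degree of its vertices. So the minimum ratio in $H'$ is the minimum degree of $H'$.

For $r=s$, every nonempty set is thin. Let $\rho$ be the maximum in the statement. Taking $B=V(H')$ shows that $b_s(H)\le\rho$. Conversely, let $H'$ attain $\rho$ and let $B\subseteq V(H')$. Then $H'-B$ has at most $\rho(v_{H'}-|B|)$ edges, so $\deg_{H'}(B)\ge\rho|B|$.
\end{proof}

\subsection*{Properties of random hypergraphs}

\begin{claim}\label{cl:random}
The random $s$-graph in Corollary~\ref{cor:random} satisfies (R1), (R2) and (R3) with probability tending to $1$.
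\end{claim}

\begin{proof}
A set of $w$ vertices spans $\pi\binom ws=(w/k)^sDk/s+O(D)$ edges in expectation. By Chernoff's inequality, a deviation of $D^{2/3}k$ has probability $\exp(-\Omega(D^{1/3}k))=o(2^{-k})$. This gives (R1).

For the other two properties we use the bound $\Prob(X\ge x)\le(3\E X/x)^x$ for a binomial random variable $X$. To prove (R2), it suffices to show that every set of $w$ vertices spans at most $(1+o(1))Dw/s$ edges. For $w\ge k/10$ this follows from (R1). For smaller $w$, note that $\pi\binom ws\le(w/k)Dw/s$. So the probability that some such set spans at least $Dw/s$ edges is at most
$$\sum_{1\le w<k/10}\Big(\frac{3k}{w}\Big)^w\Big(\frac{3w}{k}\Big)^{Dw/s}\le\sum_{w\ge1}\big(9\cdot0.3^{D/s-1}\big)^w=o(1).$$

Finally, each pair of vertices has expected codegree $O(D/k)$. Put $x=\max\{5,D/\sqrt k\}=o(D)$. The probability that some pair has codegree at least $x$ is $k^2\cdot O(k^{-5/2})=o(1)$, which gives (R3).
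\end{proof}

\end{document}
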